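# Hilbert ∗-categories with a separator: the Di Meglio–Heunen conjecture and axioms for Hilbert modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lack and Tobin characterised categories of Hilbert spaces by taking the endomorphisms of a simple separator as scalars. We determine what their axioms describe when simplicity is dropped. Di Meglio and Heunen conjectured that such a category is always the category of Hilbert modules over the endomorphism ring $R$ of the separator. We disprove this and show that it holds for a given $R$ exactly when the centre of $R$ is bounded. We also show that it becomes true in every category once the separator is replaced by a sufficiently large direct sum of copies of itself. As an application, we axiomatise the categories of self-dual Hilbert modules over monotone complete C\*-algebras and over von Neumann algebras.

## 1. Introduction

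### Definitions

Categories are locally small. A ∗-category (dagger category) is a **Hilbert ∗-category** if:

- it has a zero object, orthonormal biproducts and isometric equalisers;
- every isometry is a kernel;
- its wide subcategory of isometries has directed colimits.

Here $f$ is an isometry if $f^*f=1$. These are the axioms of Lack and Tobin [1] with the simple generator omitted.

An object $A$ is a *separator* if $\mathbf C(A,-)$ is faithful. A separator is *strong* if every $f$ for which $\mathbf C(A,f)$ is bijective is invertible. A *∗-equivalence* is a full and faithful ∗-functor that is surjective on objects up to unitary isomorphism.

An *inner product module* over an ordered ∗-ring $R$ is a right module with a Hermitian form, $R$-linear in the second variable, such that $|x|^2:=\langle x,x\rangle$ is positive and vanishes only at $x=0$. An element $s$ is an *order sum* of an orthogonal family $(x_j)$ if
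$$\langle s,x_j\rangle=|x_j|^2\ \text{ for all } j,\qquad |s|^2=\sup_\Lambda\sum_{j\in\Lambda}|x_j|^2 .$$
Throughout, $\Lambda$ ranges over finite sets of indices. The module is *orthogonally complete* if an order sum exists whenever these finite sums have an upper bound [6].

Write $\mathbf{Hilb}_R$ for the ∗-category of orthogonally complete modules and adjointable maps. A morphism or ring element $f$ is *bounded* if $f^*f\le n$ for some integer $n$. A module map $T$ is *bounded* if, for some $n$, $|Tx|^2\le n|x|^2$ for all $x$.

### Previous results

Heunen and Kornell [2] characterised the categories of real and complex Hilbert spaces using a tensor product. Lack and Tobin [1] removed the tensor product: a Hilbert ∗-category with a simple separator is ∗-equivalent to $\mathbf{Hilb}_{\mathbb R}$, $\mathbf{Hilb}_{\mathbb C}$ or $\mathbf{Hilb}_{\mathbb H}$. The related characterisations [3, 4, 7] also assume a simple object.

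Without simplicity, the strongest results I know are those of Di Meglio [5] and Di Meglio–Heunen [6]. We use the following facts about every Hilbert ∗-category $\mathbf C$.

- **(P1)** [5; 6, §2] $\mathbf C$ is additive and $\mathbb Q$-linear, and $f^*f=0$ implies $f=0$. Declaring $a\le b$ when $b-a=h^*h$ for some morphism $h$ partially orders the Hermitian endomorphisms of each object. Every $a\ge1$ is invertible.
- **(P2)** [6] Every increasing net of Hermitian endomorphisms with an upper bound has a supremum.
- **(P3)** [6] Each $\mathbf C(A,X)$, with $\langle x,y\rangle=x^*y$, is an orthogonally complete module over $\operatorname{End}(A)$.

Di Meglio and Heunen [6, §1.4] proposed the following analogue of the Gabriel–Popescu theorem. To my knowledge it has remained open.

> **Conjecture.** If $A$ is a separator of a Hilbert ∗-category $\mathbf C$, then $\mathbf C(A,-)$ lifts to an equivalence of Hilbert ∗-categories $\mathbf C\simeq\mathbf{Hilb}_{\operatorname{End}(A)}$.

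The broader problem of axiomatising categories of Hilbert modules is raised in [3, §1].

### New results

**Theorem A.** *There is a proper class of Hilbert ∗-categories, no two ∗-equivalent, each having a separator with endomorphism ring $\mathbb C^{\mathbb N}$.*

The definitions in [6, §1.4] are described there as tentative. Theorem A refutes the conjecture however $\mathbf{Hilb}_R$ is defined. The next theorem says what is true.

**Theorem B.** *Let $A$ be a separator of a Hilbert ∗-category $\mathbf C$. Put $R=\operatorname{End}(A)$ and $F=\mathbf C(A,-)\colon\mathbf C\to\mathbf{Hilb}_R$.*

1. *$F$ is faithful, surjective on objects up to unitary isomorphism, and bijective on bounded morphisms. Every morphism $FX\to FY$ is a fraction $F(\rho)F(\pi)^{-1}$.*
2. *$F$ is a ∗-equivalence if and only if $A$ is strong.*
3. *For all sufficiently large cardinals $\kappa$, the direct sum $A^{(\kappa)}$ is a strong separator. Hence $\mathbf C\simeq\mathbf{Hilb}_S$ for $S=\operatorname{End}(A^{(\kappa)})$.*
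4. *The conjecture holds for all pairs $(\mathbf C',A')$ with $\operatorname{End}(A')\cong R$ if and only if every central element of $R$ is bounded.*

For a unital C\*-algebra $M$, let $\mathbf{SD}_M$ be the ∗-category of self-dual Hilbert C\*-modules and adjointable maps. Self-dual means that every bounded module map to $M$ has the form $\langle y,-\rangle$. Consider three conditions on a Hilbert ∗-category with separator $A$. None mentions a norm or a ground field.

- **(Bd)** For every $f\colon A\to A$ there is $g$ with $f^*f+g^*g=1+\dots+1$.
- **(I)** Some central $i\in\operatorname{End}(A)$ satisfies $i^2=-1$.
- **(Fib)** There is a faithful additive ∗-functor, preserving directed colimits of isometries, to a Hilbert ∗-category with a simple separator.

**Theorem C.** *Let $\mathbf C$ be a ∗-category.*

1. *$\mathbf C$ is ∗-equivalent to $\mathbf{SD}_M$ for a monotone complete C\*-algebra $M$ if and only if it is a Hilbert ∗-category with a separator satisfying (Bd) and (I).*
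2. *$\mathbf C$ is ∗-equivalent to $\mathbf{SD}_M$ for a von Neumann algebra $M$ if and only if it is a Hilbert ∗-category with a separator satisfying (Fib) and (I).*

*For a Hilbert ∗-category with a separator, (Bd) alone gives $\mathbf C\simeq\mathbf{SD}_M$ for a real C\*-algebra $M$.*

### Method and credit

We follow the idea of [1]. The separator supplies noncommutative scalars, directed colimits supply bases, and orthogonally closed submodules are represented by subobjects. Spectral projections derived from (P2) replace Solèr's theorem.

Several tools are classical in other settings. The order seminorm appears in [13] and is pointed out in [6]. Bases of partial isometries follow Paschke [8] and Frank [10]. Comparison of projections follows the theory of Baer ∗-rings [14], and passing to graphs goes back to von Neumann. We prove the versions we need.

## 2. Operator theory from the axioms

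In this section $\mathbf C$ is any Hilbert ∗-category.

**Lemma 2.1.** *If $b\ge0$ and $h\le b/n$ for all $n\ge1$, then $h\le0$.*

*Proof.* By (P2), $c=\inf_n b/n$ exists. Since $2c\le 2\cdot b/(2n)=b/n$ for all $n$, we have $2c\le c$. Thus $h\le c\le0$. ∎

For bounded $f$, put $\|f\|=\inf\{q\in\mathbb Q_{>0}:f^*f\le q^2\}$.

**Proposition 2.2.** *The bounded morphisms form a ∗-subcategory whose hom-sets are real Banach spaces, with $\|gf\|\le\|g\|\|f\|$ and $\|f^*\|=\|f\|$. The bounded endomorphisms of an object form a real C\*-algebra, whose order is that of $\mathbf C$.*

*Proof.* For rational $s$ and Hermitian $h$ we have
$$\begin{aligned}
1-ff^*&=(1-ff^*)^2+f(1-f^*f)f^*,\\
s|f|^2+(1-s)|g|^2&=|sf+(1-s)g|^2+s(1-s)|f-g|^2,\\
2(1\pm h)&=(1\pm h)^2+(1-h^2),\\
2(1-h^2)&=(1-h)(1+h)(1-h)+(1+h)(1-h)(1+h).
\end{aligned}$$
After rescaling, the first identity gives $\|f^*\|=\|f\|$ and the second gives the triangle inequality. The last two show that $h^2\le q^2$ if and only if $-q\le h\le q$. Hence $\|f^*f\|=\|f\|^2$. Submultiplicativity is immediate, and $\|f\|=0$ implies $f=0$ by Lemma 2.1.

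Suppose the $h_n$ are bounded and Hermitian, with $\|h_{n+1}-h_n\|<2^{-n-1}$. Then $h_n-2^{-n}$ increases and $h_n+2^{-n}$ decreases. The supremum $h$ of the first sequence satisfies $\|h-h_n\|\le2^{-n}$. For a general Cauchy sequence $(f_n)$, apply this to a subsequence of $\left(\begin{smallmatrix}0&f_n^*\\f_n&0\end{smallmatrix}\right)$ and take a corner. So the bounded hom-sets are complete normed $\mathbb Q$-spaces, hence real Banach spaces. By continuity, composition is $\mathbb R$-bilinear and the involution is $\mathbb R$-linear.

If $a\ge1$, then $a^2-1=(a-1)^2+2(a-1)\ge0$, so $a^{-2}\le1$. Thus $1+f^*f$ has a bounded inverse. This completes the axioms of a real C\*-algebra [12].

If $0\le a\le q$ in $\mathbf C$, then $\|q-a\|\le q$, so $a$ is positive in this algebra. Conversely, positive elements of the algebra are squares of Hermitian elements. ∎

In particular, bounded Hermitian morphisms have a continuous functional calculus.

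If $k$ is the isometric kernel of $f$, put $\operatorname{supp}f=1-kk^*$. Then $fg=0$ if and only if $(\operatorname{supp}f)g=0$. It follows that anything commuting with a Hermitian $h$ commutes with $\operatorname{supp}h$.

Every projection $p$ on $X$ equals $kk^*$, where $k\colon pX\to X$ is the isometric kernel of $1-p$. We write $X\preceq Y$ if there is an isometry $X\to Y$.

**Lemma 2.3.** *Every $a\ge0$ has a positive square root $a^{1/2}$ and projections $e_\lambda=e_\lambda(a)$, decreasing in $\lambda\in\mathbb Q_{>0}$, with*
$$ae_\lambda\ge\lambda e_\lambda,\qquad a(1-e_\lambda)\le\lambda(1-e_\lambda),\qquad e_\lambda\le a/\lambda. \tag{1}$$
*These commute with $a$ and with every bounded morphism commuting with $a$.*

*Proof.* Put $t=(1+a)^{-1}$, so that $0\le t\le1$, and set $a^{1/2}=(1-t)^{1/2}(t^{1/2})^{-1}$. Let $b=1-(1+\lambda)t=(a-\lambda)t$, with positive and negative parts $b_\pm$, and set $e_\lambda=\operatorname{supp}b_+$. The commutation claims follow from the functional calculus. Since $b_+$ decreases with $\lambda$, so does $e_\lambda$. Finally,
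$$(a-\lambda)e_\lambda=b_+^{1/2}(1+a)b_+^{1/2},\qquad (a-\lambda)(1-e_\lambda)=-b_-^{1/2}(1+a)b_-^{1/2}.$$
This gives the first two inequalities, and $a\ge ae_\lambda$ gives the third. ∎

Suppose a projection $e$ commutes with $a$, and $ae\ge\lambda e$ for some $\lambda>0$. Then $a^{1/2}e+1-e$ is invertible, because its square is at least $\min(\lambda,1)$. So $r=e(a^{1/2}e+1-e)^{-1}$ satisfies
$$r=r^*=re,\qquad ra^{1/2}=a^{1/2}r=e. \tag{2}$$

**Lemma 2.4.** *Let $x\ne0$ lie in an inner product module over $R=\operatorname{End}(A)$. Then for some $r\in R$, $|xr|^2$ is a nonzero projection dominated by a rational multiple of $|x|^2$.*

*Proof.* Put $a=|x|^2$. If every $e_\lambda(a)$ vanished, then (1) and Lemma 2.1 would give $a=0$. Apply (2) to a nonzero $e_\lambda(a)$. ∎

**Lemma 2.5.**

1. *Every family of objects has a direct sum $\bigoplus X_j$, with mutually orthogonal, jointly epic isometries $\iota_j$. Every orthogonal family of isometries $X_j\to Y$ extends uniquely to an isometry $\bigoplus X_j\to Y$.*
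2. *Let $v_j\colon X\to Y$ be partial isometries with $v_i^*v_j=0$ and $v_iv_j^*=0$ for $i\ne j$. There is a partial isometry $v$ with $vv_j^*v_j=v_j$, $v^*v\ge v_j^*v_j$ and $vv^*\ge v_jv_j^*$ for all $j$.*
3. *Every set $\mathcal G$ of morphisms out of $Z$ has a **kernel projection** $p$, meaning that $pf=f$ if and only if $gf=0$ for all $g\in\mathcal G$. If $\mathcal G\operatorname{End}(Z)\subseteq\mathcal G$, then $p$ is central in $\operatorname{End}(Z)$.*

*Proof.* (1) As in [1, 2], take the directed colimit of the finite biproducts. This gives the extension property. If $g\iota_j=0$ for all $j$, the $\iota_j$ factor through $k=\ker g$. The induced isometry $v$ satisfies $kv=1$, so $g=0$.

(2) Write $v_j^*v_j=k_jk_j^*$ with $k_j$ isometric. Let $w$ and $w'$ extend $(k_j)$ and $(v_jk_j)$ respectively, and put $v=w'w^*$.

(3) Choose a maximal orthogonal family of nonzero projections $q_j$ killed by $\mathcal G$. Let $w\colon\bigoplus q_jZ\to Z$ be the induced isometry and put $p=ww^*$. By (1), $\mathcal G$ kills $p$. If $\mathcal G$ kills $f$, then $\operatorname{supp}(f^*(1-p))$ is killed by $\mathcal G$ and by $p$. It is zero by maximality, so $pf=f$.

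Under the last hypothesis, $\mathcal G$ kills $rp$ for every $r\in\operatorname{End}(Z)$, so $rp=prp$. Applying this to $r^*$ as well gives $rp=pr$. ∎

**Lemma 2.6.** *If $f\colon X\to Y$ is monic, then $f=u(f^*f)^{1/2}$ for an isometry $u$. In particular $X\preceq Y$. If $f$ is also epic, then $u$ is unitary.*

*Proof.* Put $a=f^*f$ and $d_n=e_{2^n}-e_{2^{n+1}}$ for $n\in\mathbb Z$.

We first show that the $d_n$ are jointly epic. If $gd_n=0$ for all $n$, then $ge_{2^n}g^*$ is independent of $n$ and is at most $2^{-n}gag^*$, so it vanishes. By (1), $gag^*\le2^ngg^*$ for all $n\in\mathbb Z$. Hence $fg^*=0$ and $g=0$.

Take $r_n$ as in (2) for $e=d_n$. The $fr_n$ satisfy the hypotheses of Lemma 2.5(2) and have initial projections $d_n$. The resulting $u$ satisfies $u^*ud_n=d_n$ and $ua^{1/2}d_n=fd_n$ for all $n$. Thus $u^*u=1$ and $f=ua^{1/2}$. If $f$ is epic, so is $u$, and an epic isometry is unitary. ∎

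## 3. Modules: proof of Theorem B(1) and B(2)

Let $R=\operatorname{End}(A)$. The first two lemmas hold for any object $A$.

**Lemma 3.1.** *Let $s$ be an order sum of $(x_j)$ in an inner product $R$-module, with partial sums $s_\Lambda$. Then $\inf_\Lambda|s-s_\Lambda|^2=0$. If $\langle y,x_j\rangle=0$ for all $j\notin\Lambda_0$, then $\langle y,s\rangle=\langle y,s_{\Lambda_0}\rangle$.*

*Proof.* The first claim follows from $|s-s_\Lambda|^2=|s|^2-|s_\Lambda|^2$.

For the second, $c=\langle y,s-s_\Lambda\rangle$ is independent of $\Lambda\supseteq\Lambda_0$. Put $b=1+|y|^2$. Expanding $|s-s_\Lambda-yb^{-1}c|^2\ge0$ gives $c^*b^{-1}c\le|s-s_\Lambda|^2$. Hence $c=0$. ∎

A *basis* is an orthogonal family $(u_j)$ with zero orthogonal complement such that each $p_j=|u_j|^2$ is a nonzero projection. Note that $u_jp_j=u_j$. By Zorn's lemma and Lemma 2.4, every inner product $R$-module has a basis.

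**Lemma 3.2.** *Let $(u_j)$ be a basis of $E$. The coordinate map $x\mapsto(r_j)=(\langle u_j,x\rangle)$ is an injective module map into*
$$L=\Big\{(r_j)\in\prod_j p_jR:\ \text{the sums }\sum_{j\in\Lambda}r_j^*r_j\text{ have an upper bound}\Big\},$$
*and $\sum_\Lambda r_j^*r_j\le|x|^2$. If $E$ is orthogonally complete, the map is bijective and $x$ is the order sum of $(u_jr_j)$.*

*Proof.* Injectivity is part of the definition of a basis. The inequality follows by expanding $|x-\sum_\Lambda u_jr_j|^2\ge0$. If $E$ is orthogonally complete and $(r_j)\in L$, then the order sum of $(u_jr_j)$ has coordinates $r_j$ by Lemma 3.1. ∎

From now on $A$ is a separator. By (P3), $F$ is a faithful ∗-functor to $\mathbf{Hilb}_R$.

**Objects.** Let $E\in\mathbf{Hilb}_R$ have basis $(u_j)$, and write $p_j=k_jk_j^*$ with $k_j$ isometric. Put $X=\bigoplus p_jA$. Then $v_j=\iota_jk_j^*$ is a basis of $FX$ with the same projections $p_j$. Lemma 3.2 gives a module isomorphism $U\colon E\to FX$ with $|Ux|^2=|x|^2$.

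The Hermitian form $D(x,y)=\langle Ux,Uy\rangle-\langle x,y\rangle$ vanishes on the diagonal, so all its values are skew-Hermitian. If $d=D(x,y)$, then $dd^*=D(x,yd^*)$ is both Hermitian and skew-Hermitian. Hence $d=0$, and $U$ is unitary.

**Fractions.** Let $T\colon FX\to FY$ be adjointable. By Lemma 2.5(3), the morphisms
$$\big(\,(T^*y)^*,\ -y^*\,\big)\colon X\oplus Y\to A\qquad(y\in FY)$$
have an isometric joint kernel $\binom{\pi}{\rho}\colon N\to X\oplus Y$. A pair $(x,y')\in FX\oplus FY$ factors through $N$ exactly when $\langle y,Tx-y'\rangle=0$ for all $y$, that is, when $y'=Tx$. Thus $F\pi$ is bijective and $T=F(\rho)F(\pi)^{-1}$.

Since $A$ is a separator, any $\pi$ with $F\pi$ bijective is monic and epic.

**Bounded maps.** Clearly $F$ preserves boundedness. Conversely, suppose $|Tx|^2\le n|x|^2$ for all $x$. For $w\in FN$,
$$|w|^2=|\pi w|^2+|\rho w|^2\le(n+1)|\pi w|^2 .$$
Put $\lambda=1/(2n+2)$ and $e=e_\lambda(\pi^*\pi)$. If $w=(1-e)w'$, then (1) gives $|w|^2\le|w|^2/2$, so $w=0$. Hence $e=1$ and $\pi^*\pi\ge\lambda$. So $\pi$ is split monic and epic, hence invertible, and its inverse is bounded. Therefore $T=F(\rho\pi^{-1})$ with $\rho\pi^{-1}$ bounded. This proves B(1).

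The next lemma includes B(2).

**Lemma 3.3.** *The following are equivalent:*

- *(a) $A$ is strong.*
- *(b) $F$ is a ∗-equivalence.*
- *(c) Every $t$ with $0\le t\le1$ and $Ft$ bijective is invertible.*

*Proof.* (a)⇒(b). The denominators $\pi$ above are invertible, so $F$ is full.

(b)⇒(c). The inverse of $Ft$ is self-adjoint, so it equals $Fg$ for some $g$. By faithfulness, $g=t^{-1}$.

(c)⇒(a). If $F\pi$ is bijective, Lemma 2.6 gives $\pi=ub$ with $u$ unitary and $b\ge0$. Apply (c) to $t=b(1+b)^{-1}$. ∎

**Lemma 3.4.** *Let $t\in\operatorname{End}(X)$ with $Ft$ surjective, and let $p$ be a projection with $pX\preceq A^n$ for some finite $n$. Then $p=tg$ for some $g$.*

*Proof.* We have $p=xx^*$ for some $x\colon A^n\to X$. Lifting each component gives $x=ty$. Take $g=yx^*$. ∎

## 4. Large separators: proof of Theorem B(3)

We decompose each positive contraction into pieces drawn from a fixed set. We then show that invertibility of a direct sum of such pieces stops depending on the multiplicities once they are large.

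**Step 1: decomposition.** *If $0\le t\le1$ on $X$, then $X\cong\bigoplus p_jX$ for projections $p_j$ that commute with $t$ and satisfy $p_jX\preceq A^{(\aleph_0)}$.*

Choose a maximal orthogonal family of such nonzero projections. Suppose its kernel projection is nonzero. Since $A$ is a separator, Lemma 2.4 gives a bounded nonzero $x\colon A\to X$ killed by every $p_j$. Define
$$g=\sum_{n\ge0}2^{-n}t^nx\,\iota_n^*\colon A^{(\aleph_0)}\to X,\qquad p=\operatorname{supp}g^*,$$
where the series converges in norm. Then $hp=0$ if and only if $ht^nx=0$ for all $n$.

Consequently $p\neq0$, $p_jp=0$ for all $j$, and $(1-p)tp=0$, so $p$ commutes with $t$. Also $g^*$ is monic on $pX$, so $pX\preceq A^{(\aleph_0)}$ by Lemma 2.6. This contradicts maximality. Hence the isometry $\bigoplus p_jX\to X$ is epic, and so unitary.

**Step 2: multiplicities.** Any family of endomorphisms $0\le t_j\le1$ has a direct sum. To see this, let $s$ be the order sum of $(\iota_jt_j\iota_j^*)$, which exists by (P3). Lemma 3.1 gives $\iota_j^*s=t_j\iota_j^*$. So $s$ and $s^*$ have the same matrix entries, whence $s=s^*$ and $s\iota_j=\iota_jt_j$.

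By local smallness, there is a set $\Sigma$ of representatives for the unitary equivalence classes of pairs $(Y,t)$ with $Y\preceq A^{(\aleph_0)}$ and $0\le t\le1$. For a cardinal-valued function $m$ on $\Sigma$, let $(Y_m,t_m)$ be the direct sum with multiplicities $m$. By Step 1, every $t$ with $0\le t\le1$ is unitarily equivalent to some $t_m$.

Call $m$ *good* if $t_m$ is invertible. Since $t_{m+m'}\cong t_m\oplus t_{m'}$, the good functions are closed under finite sums and under passing to smaller functions.

**Step 3: choice of cardinal.** For each $U\subseteq\Sigma$, either $\lambda1_U$ is good for every cardinal $\lambda$, or there is a least $\lambda_U$ for which it is not. Let $\kappa$ be any infinite cardinal that is at least $|\Sigma|$ and at least every $\lambda_U$. Then
$$\kappa1_U\text{ is good}\ \Longrightarrow\ \lambda1_U\text{ is good for every }\lambda. \tag{3}$$

The object $B=A^{(\kappa)}$ is a separator, since $A$ is a retract of it. Suppose $\mathbf C(B,t_m)$ is bijective, and put $m'=\min(m,\kappa)$. Then $Y_{m'}$ is a sum of at most $\kappa$ subobjects of $A^{(\aleph_0)}$, so $Y_{m'}\preceq B$. By Lemma 3.4 applied to $B$, the Hermitian summand $t_{m'}$ of $t_m$ has a right inverse. So $m'$ is good.

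Let $U=\{\sigma:m(\sigma)\ge\kappa\}$. Then $\kappa1_U\le m'$, so $\kappa 1_U$ is good. For $\lambda=\sup m$ we have $m\le m'+\lambda1_U$, so $m$ is good by (3). By Lemma 3.3, $B$ is strong and $\mathbf C\simeq\mathbf{Hilb}_{\operatorname{End}(B)}$. ∎

## 5. The centre: proof of Theorem B(4)

**Lemma 5.1.** *If $Y\not\preceq A$, there is $x\colon A\to Y$ such that $x^*x$ is a nonzero central projection of $R$.*

*Proof.* Choose a maximal family of nonzero partial isometries $A\to Y$ as in Lemma 2.5(2), and let $v$ be the partial isometry given there. Put $p=1-v^*v$ and $q=1-vv^*$. Then $q\ne0$, since otherwise $v^*$ would be an isometry $Y\to A$.

We have $qyp=0$ for every $y\in FY$. Otherwise Lemma 2.4, applied to $qyp$, would give a nonzero partial isometry with initial projection below $p$ and final projection below $q$, contradicting maximality.

Let $1-z$ be the kernel projection of $\{qy:y\in FY\}$. Then $z$ is central by Lemma 2.5(3), and nonzero because $A$ is a separator. Since $p\le1-z$, we have $z\le v^*v$. Take $x=vz$. ∎

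**Lemma 5.2.** *Suppose $a\in R$ and $a\ge4^kz_k$ for all $k\ge1$, where the $z_k$ are nonzero central projections. Then $R$ has an unbounded central element.*

*Proof.* Write $e_\lambda=e_\lambda(a)$. The kernel projection $w_k$ of $(1-e_{k^2})R$ is the largest central projection below $e_{k^2}$. So the $w_k$ decrease and $aw_k\ge k^2w_k$.

The projection $g=z_k(1-e_{k^2})$ satisfies $4^kg\le gag\le k^2g$, so $g=0$. Hence $w_k\ge z_k\ne0$. As $w_k\le a/k^2$, Lemma 2.1 shows that $(w_k)$ is not eventually constant.

Thus infinitely many of the orthogonal central projections $c_k=w_k-w_{k+1}$ are nonzero. Moreover $\sum_\Lambda k^2c_k\le a\sum_\Lambda c_k\le a$. By (P3), the family $(kc_k)$ has an order sum $c\in R$. It is unbounded, since $c^*c\ge k^2c_k$ for all $k$.

Let $w$ be the kernel projection of $\bigcup_kc_kR$, which is central. Lemma 3.1 gives $c_kc=kc_k$ and $wc=0$. For $r\in R$, the commutator $d=rc-cr$ is therefore killed by every $c_k$ and by $w$. So $d=wd=0$, and $c$ is central. ∎

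**A bounded centre suffices.** Suppose $F$ is not a ∗-equivalence. We construct an unbounded central element of $R$. By Lemma 3.3 there is a noninvertible $t$ on some $X$ with $0\le t\le1$ and $Ft$ bijective.

Put $q_k=1-e_{16^{-k}}(t^2)$. Then $\|tq_k\|\le4^{-k}$ by (1), and $1-q_k\in t\operatorname{End}(X)$ by (2). If $q_kX\preceq A^n$, Lemma 3.4 would give $1\in t\operatorname{End}(X)$, making the Hermitian morphism $t$ invertible. Hence
$$q_kX\not\preceq A^n\quad\text{for all }k,n.$$

We recursively choose mutually orthogonal $x_k\in FX$ such that $q_kx_k=x_k$ and $z_k=x_k^*x_k$ is a nonzero central projection. Given $x_1,\dots,x_{k-1}$, let $Y$ be the kernel of
$$(x_1^*,\dots,x_{k-1}^*)\colon q_kX\to A^{k-1}.$$
By Lemma 2.6, the orthogonal complement of $Y$ in $q_kX$ embeds isometrically in $A^{k-1}$. Therefore $Y\not\preceq A$, and Lemma 5.1 supplies $x_k$.

The series $x=\sum_k2^{-k}x_k$ converges in norm. Since $Ft$ is surjective, $x=ty$ for some $y\in FX$. Then $2^{-k}z_k=x_k^*x=(tx_k)^*y$, so
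$$4^{-k}z_k=y^*(tx_k)(tx_k)^*y\le16^{-k}\,y^*y .$$
Lemma 5.2 applies with $a=y^*y$ and gives an unbounded central element.

For the converse we need the following observation.

**Lemma 5.3.** *A wide ∗-subcategory of a Hilbert ∗-category that is closed under addition and contains all bounded morphisms is a Hilbert ∗-category.*

*Proof.* It is additive and has the same isometries and biproducts. It has the same isometric kernels, because the factorisation of $f$ through a kernel $k$ is $k^*f$. Equalisers are kernels of differences, and an isometry $k$ is the kernel of $1-kk^*$. ∎

**A bounded centre is necessary.** Suppose $c\in R$ is central and unbounded, and put $z=c^*c$, which is also unbounded. Let $\mathbf C'$ consist of the morphisms
$$b+gh\colon X\to Y,\qquad b\text{ bounded},\quad h\colon X\to A^n,\quad g\colon A^n\to Y,\quad n<\infty .$$
These are closed under sums, composites and adjoints, so $\mathbf C'$ is a Hilbert ∗-category. We have $\mathbf C'(A,-)=\mathbf C(A,-)$, so $A$ is a separator with endomorphism ring $R$. The order on $R$ is unchanged, because positive elements have square roots in $R$.

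Let $X=A^{(J)}$, where $|J|>\max(|R|,\aleph_0)$. The map $x\mapsto xz$ is a self-adjoint module endomorphism of $FX$. Suppose it is induced by $b+gh$, with $b^*b\le N$.

Since $|J|>|\mathbf C(A,A^n)|$, there are $i\ne j$ with $h\iota_i=h\iota_j$. For $x=\iota_i-\iota_j$ we get $xz=bx$, and so $2z^2=|bx|^2\le2N$. This contradicts the unboundedness of $z$. Thus $\mathbf C'(A,-)\colon\mathbf C'\to\mathbf{Hilb}_R$ is not full. ∎

## 6. Proof of Theorem A

Let $\mathbf D=\prod_{n\ge1}\mathbf{Hilb}_{\mathbb C}$. Its morphisms are arbitrary sequences of bounded operators, with no uniform bound. It is a Hilbert ∗-category, since the axioms hold coordinatewise.

For an infinite cardinal $\kappa$, let $\mathbf C_\kappa$ be the wide subcategory of sequences $(b_n+g_n)$ with
$$\sup_n\|b_n\|<\infty,\qquad \dim\overline{\operatorname{ran}g_n}<\kappa\ \text{ for every }n.$$
Here $\dim$ is Hilbert dimension. These sequences are closed under sums, composites and adjoints, so $\mathbf C_\kappa$ is a Hilbert ∗-category by Lemma 5.3. It contains every morphism out of $A=(\mathbb C)_n$. Hence $A$ is a separator, and its endomorphism ring is $\mathbb C^{\mathbb N}$ with the pointwise order.

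Let $H_\mu=(\ell^2(\mu))_n$ for an infinite cardinal $\mu$. A central endomorphism of $H_\mu$ commutes with all operators supported in one coordinate, so it is a scalar sequence $(\lambda_n)$.

- If $\mu<\kappa$, every scalar sequence lies in $\mathbf C_\kappa$.
- If $\mu\ge\kappa$ and $\lambda_n1=b_n+g_n$, then $g_n$ has nonzero kernel, so $|\lambda_n|\le\|b_n\|$. Thus exactly the bounded scalar sequences lie in $\mathbf C_\kappa$.

So $\kappa$ is the least infinite $\mu$ for which $\operatorname{End}(H_\mu)$ has bounded centre.

This description is intrinsic. The nonzero objects $K$ with no nontrivial projections are the copies of $\mathbb C$ concentrated in one coordinate. Up to unitary isomorphism, $H_\mu$ is the unique object such that, for each such $K$, a maximal orthogonal family of isometries $K\to H_\mu$ has cardinality $\mu$. A ∗-equivalence preserves this property and preserves boundedness. Hence $\mathbf C_\kappa\simeq\mathbf C_{\kappa'}$ implies $\kappa=\kappa'$. ∎

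These examples also show that the cardinal in B(3) cannot be bounded in terms of $R$. The endomorphism $t=(1/n)_n$ of $H_\kappa$ is not invertible in $\mathbf C_\kappa$, yet $\mathbf C_\kappa(A^{(\mu)},t)$ is bijective for every $\mu<\kappa$.

## 7. Proof of Theorem C

We use two standard facts [8]. Adjointable maps between Hilbert C\*-modules are bounded, and bounded module maps out of a self-dual module are adjointable.

### From the axioms to modules

Assume (Bd). By Proposition 2.2 and (P2), $M=\operatorname{End}(A)$ is a monotone complete real C\*-algebra. By B(4), $F$ is a ∗-equivalence onto $\mathbf{Hilb}_M$. We show that $\mathbf{Hilb}_M=\mathbf{SD}_M$.

*Each $FX$ is self-dual.* Its elements are bounded, so it is a Hilbert C\*-module by Proposition 2.2. Let $(u_j)$ be a basis, and let $\varphi\colon FX\to M$ be a norm-bounded module map. Put $r_j=\varphi(u_j)^*\in p_jM$ and $y_\Lambda=\sum_\Lambda u_jr_j$. Then $\varphi(y_\Lambda)=|y_\Lambda|^2$, so $\|y_\Lambda\|\le\|\varphi\|$. By Lemma 3.2, some $y$ has coordinates $(r_j)$. The map $\psi=\varphi-\langle y,-\rangle$ then kills every $u_j$.

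Take an integer $n>\|\psi\|^2$. Since $\|x(|x|^2+\varepsilon)^{-1/2}\|\le1$ for all $\varepsilon>0$, we have $|\psi(x)|^2\le n|x|^2$ for all $x$. If $x_\Lambda$ are the partial sums of the basis expansion of $x$, then
$$|\psi(x)|^2=|\psi(x-x_\Lambda)|^2\le n|x-x_\Lambda|^2 .$$
So $\psi=0$ by Lemma 3.1.

*Each self-dual $E$ is orthogonally complete.* Choose a basis $(u_j)$ of $E$, and form $X=\bigoplus p_jA$ with the basis $(v_j)$ of $FX$ as in §3. Lemma 3.2 gives an injective contractive module map $\Phi\colon E\to FX$ with $\langle v_j,\Phi x\rangle=\langle u_j,x\rangle$. It is adjointable, with $\Phi u_j=v_j$ and $\Phi^*v_j=u_j$. Hence $\Phi\Phi^*$ preserves all coordinates, so $\Phi\Phi^*=1$. As $\Phi$ is injective, it is unitary.

This proves the last sentence of Theorem C.

Now assume (I) as well. The positive element $a=i^*i$ satisfies $a^2=1$. Since $a+1$ is invertible, $a=1$, and so $i^*=-i$. Thus $i$ makes $M$ a complex C\*-algebra. This proves the "if" part of C(1).

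### From modules to the axioms

Let $M$ be a monotone complete C\*-algebra. We use the following theorem of Hamana [9, Theorem 2.2] and Frank [10, Theorem 4.7], due to Paschke [8] for von Neumann algebras.

> Every Hilbert $M$-module $E$ is a Hilbert submodule of a self-dual module $\hat E$ such that every bounded module map $E\to M$ equals $\langle y,-\rangle$ for a unique $y\in\hat E$.

In particular $E^\perp=0$ in $\hat E$.

Let $T\colon E\to N$ be a bounded module map with $N$ self-dual. Define $S\colon N\to\hat E$ by $\langle Sy,x\rangle=\langle y,Tx\rangle$ for $x\in E$. It is bounded by the closed graph theorem, and $\hat T=S^*$ extends $T$. The extension is unique, because the adjoint of an extension of $0$ has range in $E^\perp$. If $T$ preserves inner products, then $\hat T^*\hat Tx-x\in E^\perp$ for $x\in E$, so $\hat T^*\hat T=1$ by uniqueness.

We now check the axioms for $\mathbf{SD}_M$.

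- It is additive and has orthonormal biproducts.
- If $K$ is the null space of a morphism $f$, its inclusion extends to an isometry $k$ on $\hat K$, and $fk=0$ by uniqueness. So $k$ has range $K$ and is an isometric kernel. As in Lemma 5.3, isometric equalisers exist and isometries are kernels.
- A directed system of isometries has colimit $\hat E$, where $E$ is the norm completion of its union.
- The module $M$ is a separator with endomorphism ring $M$, so it satisfies (Bd) and (I).

This completes the proof of C(1).

### Von Neumann algebras

Assume (Fib) and (I). By [1] and restriction of scalars, we may take the functor in (Fib) to be $G\colon\mathbf C\to\mathbf{Hilb}_{\mathbb R}$. It preserves order.

For $a\ge0$ in $M=\operatorname{End}(A)$, (1) gives $G(a)\ge nG(e_n(a))$. For $n>\|G(a)\|$ this forces $G(e_n(a))=0$. By faithfulness $e_n(a)=0$, so $a\le n$. Thus (Bd) holds, and $\mathbf C\simeq\mathbf{SD}_M$ with $M$ monotone complete.

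On $M$ the map $G$ is contractive, hence real-linear. With $G(i)$ as complex structure, it is a faithful complex ∗-representation on $GA$.

The join of orthogonal projections $p_j\in M$ is $vv^*$, where $v\colon\bigoplus p_jA\to A$ is the induced isometry. Since $G$ preserves this direct sum, $G(vv^*)=\sum_jG(p_j)$ strongly. So the vector states are completely additive on projections, and they separate $M$.

Pedersen's theorem [11] states that an AW\*-algebra with a separating family of completely additive states is ∗-isomorphic to a von Neumann algebra. Monotone complete C\*-algebras are AW\*-algebras, so it applies to $M$.

Conversely, let $M\subseteq B(H)$ be a von Neumann algebra. Then $E\mapsto E\otimes_MH$ is a faithful additive ∗-functor $\mathbf{SD}_M\to\mathbf{Hilb}_{\mathbb C}$. To see that it preserves the colimits constructed above, we must show that $E\otimes_MH=\hat E\otimes_MH$.

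Let $P$ be the projection onto the orthogonal complement of the first space in the second. Put $L_x\xi=x\otimes\xi$ for $x\in\hat E$. The commutant $M'$ acts on the second tensor factor and commutes with $P$, so $L_x^*PL_y\in M''=M$. For fixed $x$, the bounded module map $y\mapsto L_x^*PL_y$ vanishes on $E$, hence on $\hat E$. Taking $y=x$ gives $PL_x=0$ for all $x$, so $P=0$. Thus (Fib) holds, which completes the proof of C(2). ∎
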